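\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{keylem}[subsubsection]{Key lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathbf A}
\newcommand{\LL}{\mathbf L}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{ordjac}

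\title{Motivic change of variables on formal schemes by counting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Motivic integration goes back to Kontsevich \cite{K} and was extended to singular varieties by Denef and Loeser \cite{DL1,DL2}. In \cite{S}, Sebag carried it over to formal schemes over a complete discrete valuation ring $R$ with perfect residue field. The arc space becomes the \emph{Greenberg scheme} $\Gr(\X)$, and the main theorem is the change of variables formula. It says that if $h\colon\Y\to\X$ induces a bijection between strongly measurable sets $B\subset\Gr(\Y)$ and $A\subset\Gr(\X)$, and is tempered on $B$, then
\[
\int_A\LL^{-\alpha}\,d\mu=\int_B\LL^{-\alpha\circ h-\jac_h}\,d\mu .
\]
This is proved in \cite[\S7.2]{S} for smooth $\Y$ and then, by means of weak N\'eron models, for $\Y$ with smooth generic fibre. In mixed characteristic Nicaise and Sebag \cite[\S5]{NS} later found a gap, and corrected the statement by identifying the classes of universally homeomorphic varieties. The most compact proof we know is that of Looijenga \cite[\S9]{L}, in equal characteristic zero (see also \cite[\S6]{EM}). The general case, singular sources included, is treated in \cite[Chapters 5 and 6]{CLNS}. These proofs put a structure of affine space on the fibres of certain maps between truncations, and then control that structure in families. This step is delicate in Witt coordinates, and it is where the gap lay.

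In this article we give a short proof of both of Sebag's theorems, for every $R$, in which those fibres are treated only as sets. The value ring is that of \cite{S} in equal characteristic and the corrected one in mixed characteristic. Remark \ref{forced} shows that the formula itself forces the added relations. There are three simplifications.

\begin{enumerate}
\item A vector modulo $\pi^n$ is a finite list of \emph{digits}. In a coset of a submodule of length $\ell$, exactly $\ell$ digits are free, and they determine the others. So a map whose fibres are such cosets is trivialized by $\ell$ coordinate functions that are already there. For $h(u,v)=(u,uv)$ and $\ord u=e$, they are the last $e$ digits of $v$. The formulas for adding digits play no role, so Witt vectors are no harder than power series. This one observation gives both the stability of the measure and the Jacobian factor.

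\item One linearization lemma applies equally to the source and the target. It replaces N\'eron smoothening and, together with compactness, Greenberg's approximation theorem.

\item Up to a null set, $B$ is a disjoint union of cylinders on each of which $h$ multiplies the measure by a constant. The formula is then a rearrangement of a double series. General theorems on direct and inverse images of measurable sets are not needed.
\end{enumerate}

Several ingredients are classical, and we reprove them in order to take nothing from \cite{S} except definitions. The linearization (Lemma \ref{linear}) and the successive approximation and kernel computation in Proposition \ref{image} come from \cite{DL1}, in the form given in \cite{L}. The transcendence bound in Lemma \ref{dimension} follows \cite{O,DL1,S}. Measurable sets go back to \cite{Ba,DL2}. The counting of free digits is Gaussian elimination, and our use of derivations in characteristic $p$ is related to \cite{dFD}. Lifting jets over their own residue fields is also used in \cite{Zh}, for smooth varieties. Our contribution is the trivialization by digits and the shorter route to the theorem.

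Section 2 fixes the notation and states the standard facts that we use. Section 3 contains the key lemma and constructs the measure of cylinders, which Section 4 extends to measurable sets. Section 5 computes the measure of the image of a cylinder. The theorem is stated and proved in Section 6.

\section{Preliminaries}

\subsection{The notation}

Let $R$ be a complete discrete valuation ring, with uniformizer $\pi$, valuation $\ord$, fraction field $K$ and perfect residue field $k$. \emph{The letters $E$ and $F$ denote field extensions of $k$, which are required to be perfect if $R$ has mixed characteristic.} Put $R_E=E[[\pi]]$ if $R=k[[\pi]]$, and $R_E=R\otimes_{W(k)}W(E)$ in mixed characteristic. This is a complete discrete valuation ring with uniformizer $\pi$ and residue field $E$. If $E\subset F$, then $R_F$ is faithfully flat over $R_E$.

By $\X$ and $\Y$ we denote flat separated formal $R$-schemes, topologically of finite type, whose generic fibres have pure dimension $d$. The closed formal subscheme $\X_\sing$ is defined by the $d$-th Fitting ideal of $\Omega^1_{\X/R}$.

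Let $f$ be an $r$-tuple of restricted power series in $N$ variables, with Jacobian matrix $Df$, and let $z\in R_E^N$. Taylor's formula gives
\begin{equation}\label{taylor}
f(z+v)\equiv f(z)+Df(z)v \pmod{\pi^{2n}}\qquad\text{for } v\in\pi^nR_E^N .
\end{equation}
Suppose that $Df(z)$ has an $r\times r$ minor of order at most $c$. Then its image contains $\pi^cR_E^r$. If moreover $f(z)\equiv0 \pmod{\pi^{2n}}$ with $n>c$, then $f$ has a zero in $R_E^N$ congruent to $z$ modulo $\pi^{2n-c}$. This is \emph{Hensel's lemma} \cite[III, \S4]{Bo}.

\subsection{The Greenberg scheme and its digits}

An element of $R_E$ is given by an arbitrary sequence of \emph{digits} in $E$, of weights $0,1,2,\dots$. In $E[[\pi]]$ these are its coefficients. In mixed characteristic, write the element as $\sum_{0\le j<\rho}w_j\pi^j$, with $\rho=\ord p$ and $w_j\in W(E)$. Its digit of weight $q\rho+j$ is the $q$-th Witt coordinate of $w_j$. In both cases \emph{two elements are congruent modulo $\pi^n$ if and only if their digits of weight $<n$ agree.}

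Greenberg's construction \cite{G} gives separated $k$-schemes of finite type $\Gr_n(\X)$, for $n\geq1$, and their limit $\Gr(\X)$, with
\[
\Gr_n(\X)(E)=\X(R_E/\pi^n),\qquad \Gr(\X)(E)=\X(R_E).
\]
(Our index $n$ is that of \cite{S} plus one.) If $\X=\Spf R\{X_1,\dots,X_N\}/I$, then $\Gr_n(\X)$ is closed in $\A^{nN}_k$, whose coordinates are the digits. We write $\tau_n\colon\Gr(\X)\to\Gr_n(\X)$ for the truncation. A morphism $h$ of formal schemes induces morphisms $h_n$ on $\Gr_n$ and $h$ on $\Gr$. For a subset $S$ of a $k$-scheme, $S(E)$ is the set of $E$-points whose image lies in $S$.

A \emph{cylinder} of level $n$ is a set $\tau_n^{-1}(W)$ with $W$ constructible. Cylinders form a Boolean algebra. They are open and closed in the constructible topology, for which $\Gr(\X)$ is compact \cite[\S1.9]{EGA}. The word \emph{compact} always refers to this topology. If $\Z\subset\X$ is a closed formal subscheme, then $\Gr(\Z)$ is an intersection of cylinders, hence compact.

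\subsection{The Grothendieck rings}

In equal characteristic let $\M=K_0(\mathrm{Var}_k)$. In mixed characteristic let $\M$ be its quotient by the relations $[V]=[W]$ for universal homeomorphisms $V\to W$, as in \cite{NS}. Put $\LL=[\A^1_k]$. Filter $\M[\LL^{-1}]$ by the subgroups $\mathrm{Fil}^m$ generated by the $[V]\LL^{-i}$ with $\dim V-i\le -m$. The separated completion $\widehat\M$ carries the ultrametric norm $\nm a=\inf\{2^{-m}: a\in \mathrm{Fil}^m\}$. We have $\nm{\LL a}=2\nm a$ and, for $V$ constructible,
\begin{equation}\label{norm}
\nm{[V]}=2^{\dim V},
\end{equation}
because the Poincar\'e polynomial is a ring homomorphism on $\M$ whose value on $[V]$ has degree $2\dim V$ (\cite[Proposition 8.7]{N}, \cite[\S4]{NS}). A countable family in $\widehat\M$ is summable if and only if it tends to $0$, and it can then be summed in any grouping.

\begin{lem}\label{bijection}
Let $V$ and $W$ be constructible subsets of two $k$-varieties. If a morphism between these varieties induces a bijection $V(E)\to W(E)$ for every $E$, then $[V]=[W]$ in $\M$.
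\end{lem}

\begin{proof}
Replacing $W$, and then $V$, by a disjoint union of strata, we may assume that they are varieties. Let $\eta$ be a generic point of $W$. Taking $E$ algebraically closed shows that there is just one point above $\eta$. Taking $E=\kappa(\eta)$ (in mixed characteristic, its perfect closure) shows that the residue extension is trivial (resp.\ purely inseparable). So $V\to W$ is an isomorphism (resp.\ a universal homeomorphism) over a neighbourhood of $\eta$. Conclude by noetherian induction.
\end{proof}

\section{Cylinders and their measure}

\subsection{The free digits}

\begin{keylem}\label{digits}
Let $V\subset\A^{nN}_k$ be constructible, let $\varphi$ be a morphism from $\A^{nN}_k$ to a $k$-variety, and put $W=\varphi(V)$. Suppose that, for every $E$, every fibre of $V(E)\to W(E)$ is a coset of a submodule of length $\ell$ of $(R_E/\pi^n)^N$. Then $[V]=\LL^\ell[W]$.
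\end{keylem}

\begin{proof}
Number the $nN$ digits in an order of nondecreasing weight. The vectors whose first $i$ digits vanish form a submodule $\Lambda_i$, and $\Lambda_{i-1}/\Lambda_i$ has length one. Two vectors are congruent modulo $\Lambda_i$ exactly when their first $i$ digits agree.

Let $P=v+H$ be a fibre. Call $i$ \emph{free} if two elements of $P$ first differ at the $i$-th digit, that is, if $H\cap\Lambda_{i-1}\neq H\cap\Lambda_i$. There are $\ell$ free indices, since $H$ has length $\ell$. If $i$ is not free, the $i$-th digit of an element of $P$ is determined by the earlier ones. If $i$ is free, then $H\cap\Lambda_{i-1}$ maps onto $\Lambda_{i-1}/\Lambda_i$, so the $i$-th digit can be given any value without changing the earlier ones. Hence the free digits define a bijection $P\to E^\ell$.

When $E$ is extended, the set of free indices can only grow, and it still has $\ell$ elements. So it depends only on the underlying point of $W$. The locus where $i$ is free is the image of the constructible set of pairs in $V\times V$ that have the same image under $\varphi$ and first differ at the $i$-th digit. It is constructible by Chevalley's theorem. Partition $W$ according to the set of free indices. Over each piece $W'$, the morphism
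\[
(\varphi,\ \text{free digits})\colon\ V\cap\varphi^{-1}(W')\longrightarrow W'\times\A^\ell_k
\]
is bijective on $E$-points for all $E$. Apply Lemma \ref{bijection} and add up.
\end{proof}

\subsection{The basic cylinders}

A point of $\Gr(\X)$ is \emph{regular} if it is not in $\Gr(\X_\sing)$. A cylinder is \emph{regular} if all its points are.

\begin{defi}
A \emph{chart} consists of an affine open $\U=\Spf R\{X_1,\dots,X_N\}/I$ of $\X$, a tuple $f$ of $N-d$ elements of $I$, and a multiple $g$ of a maximal minor of $Df$ such that $gI\subset(f)$. A cylinder $C$ is \emph{basic} if, for some chart, $C\subset\Gr(\U)$ and $\ord g$ is bounded on $C$.
\end{defi}

By the Jacobian criterion, every regular point $x$ of $\Gr(\U)$ satisfies $g(x)\ne0$ for one of finitely many charts on $\U$. Indeed, fix generators of $I$, and choose $f$ among them with a maximal minor $\Delta$ of $Df$ that is nonzero at $x$. Where $\Delta\neq0$, the equations $f=0$ define a smooth $K$-space of dimension $d$, in which $\U_K$ is a union of connected components. So one of the generators $s$ of the ideal $((f):I)$ is nonzero at $x$, and we take $g=s\Delta$.

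Thus the set of regular points is a countable union of basic cylinders. A subcylinder of a basic cylinder is basic. By compactness, every regular cylinder is a finite disjoint union of basic ones.

Let $C$ be basic. Call $c$ a \emph{bound} for $C$ if $\ord g\le c$ on $C$ and $C$ has level $c+1$. Every large integer is a bound. Since $gI\subset (f)$, we then have
\begin{equation}\label{basic}
C(E)=\{x\in R_E^N:\ f(x)=0,\ \ x\bmod\pi^{c+1}\in W(E)\}
\end{equation}
for a constructible set $W\subset\A_k^{(c+1)N}$ on which $\ord g\le c$. For the same reason, the tangent module $T_x=\Hom(x^*\Omega^1_{\X/R},R_E)$ at $x\in C(E)$ equals $\ker Df(x)$. It is a direct summand of rank $d$ of $R_E^N$.

\begin{lem}\label{linear}
Let $C$ be a basic cylinder with bound $c$, and let $n>c$.
\begin{enumerate}
\item For $x\in C(E)$, the sets $C(E)\cap(x+\pi^nR_E^N)$ and $x+\pi^nT_x$ have the same image modulo $\pi^{2n-c}$.
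\item The set $\tau_nC$ is constructible, and $C(E)\to(\tau_nC)(E)$ is surjective for every $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v\in\pi^nR_E^N$. If $f(x+v)=0$, then by \eqref{taylor} the vector $Df(x)v$ lies in $\pi^{2n}R_E^{N-d}\subset Df(x)(\pi^{2n-c}R_E^N)$. So $v$ is congruent modulo $\pi^{2n-c}$ to an element of $T_x\cap\pi^nR_E^N=\pi^nT_x$. Conversely, if $v\in\pi^nT_x$, then $f(x+v)\equiv0\pmod{\pi^{2n}}$. Hensel's lemma gives a zero of $f$ congruent to $x+v$ modulo $\pi^{2n-c}$, and it lies in $C(E)$ by \eqref{basic}.

(2) Let $z\in R_E^N$ reduce to a point of $W(E)$. By Hensel's lemma, $z$ is congruent modulo $\pi^n$ to a point of $C(E)$ if and only if $f(z+v)\equiv0\pmod{\pi^{2n}}$ for some $v\in\pi^nR_E^N$. Hence $\tau_nC$ is the projection of a constructible subset of $\A_k^{2nN}$. By \eqref{taylor} the condition reads
\[
f(z)\in\pi^nDf(z)R_E^N+\pi^{2n}R_E^{N-d}.
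\]
By faithful flatness, it holds over $E$ as soon as it holds over an extension of $E$.
\end{proof}

\subsection{The measure of a cylinder}

\begin{prop}\label{stable}
If $C$ is a regular cylinder, then $\mu(C):=[\tau_nC]\LL^{-nd}$ is independent of $n$ for large $n$.
\end{prop}

\begin{proof}
Disjoint cylinders have disjoint truncations for large $n$, so we may assume that $C$ is basic. By Lemma \ref{linear}, for $n>c$ every fibre of $(\tau_{n+1}C)(E)\to(\tau_nC)(E)$ is a coset of some $\pi^nT_x/\pi^{n+1}T_x$. This module has length $d$. Apply Lemma \ref{digits}.
\end{proof}

On regular cylinders $\mu$ is additive, and $\nm{\mu(C)}=2^{\dim\tau_nC-nd}$ for large $n$, by \eqref{norm}. In particular
\begin{equation}\label{max}
\nm{\mu(C\cup C')}=\max(\nm{\mu(C)},\nm{\mu(C')}).
\end{equation}
The rest of this section deals with the singular locus.

\begin{lem}\label{dimension}
Let $n\ge1$.
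\begin{enumerate}
\item If $W\subset\Gr_n(\X)$ is constructible and $C\subset\tau_n^{-1}(W)$ is a regular cylinder, then $\nm{\mu(C)}\le2^{\dim W-nd}$.
\item If $\Z\subset\X$ is a closed formal subscheme with $\dim\Z_K<d$, then $\Gr(\Z)\subset\tau_n^{-1}(W)$ for some constructible $W$ with $\dim W\le nd-n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Z=\Spf R\{X_1,\dots,X_N\}/I$ satisfy $\dim\Z_K\le\delta$. Let $z\in\Z(R_F)$ with $F$ algebraically closed, and let $m\geq0$. Let $E\subset F$ be the algebraic closure of the field generated over $k$ by the digits of $z$ of weight $<m$. We claim that the digits of weight $m$ have transcendence degree at most $\delta$ over $E$.

Write $z=a+\pi^mv$ with $a\in R_E^N$. Let $Q$ be the kernel of evaluation at $v$ on $R_E\{X\}$. It contains $\phi(a+\pi^mX)$ for all $\phi\in I$, so the generic fibre of $R_E\{X\}/Q$ has dimension at most $\delta$. This algebra is flat over $R_E$, so its special fibre has the same dimension \cite[\S3]{O}. As $v\bmod\pi$ is a point of the special fibre, the claim follows.

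With $\delta=d$ the claim gives $\dim\tau_mC\le\dim W+(m-n)d$ for large $m$, which is (1). With $\delta=d-1$ it shows that the Zariski closure $W_z$ of $\tau_n(z)$ has dimension at most $n(d-1)$ for each $z\in\Gr(\Z)$. By compactness finitely many $\tau_n^{-1}(W_z)$ cover $\Gr(\Z)$, which is (2).
\end{proof}

\begin{prop}\label{limit}
For every cylinder $C$, the elements $\mu(C')$ converge in $\widehat\M$ along the directed set of regular cylinders $C'\subset C$. We denote the limit by $\mu(C)$.
\end{prop}

\begin{proof}
Let $\X'\subset\X$ be defined by the sections killed by a power of the ideal of $\X_\sing$. Then $\Gr(\X')$ contains all regular points, and $\Z=\X'\cap\X_\sing$ has $\dim\Z_K<d$. Given $n$, take $W$ as in Lemma \ref{dimension}(2). The compact set $\Gr(\X')\setminus\tau_n^{-1}(W)$ consists of regular points, so it lies in a regular cylinder $C_0$. A regular cylinder disjoint from $C_0$ lies in $\tau_n^{-1}(W)$, so its measure has norm at most $2^{-n}$. This is the Cauchy condition.
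\end{proof}

By compactness, any increasing sequence of regular cylinders that exhausts the regular points of $C$ is cofinal. So $\mu$ is the measure of \cite[\S4.3]{S}. By \eqref{max}, $\nm{\mu(C)}$ is the supremum of the $\nm{\mu(C')}$. Consequently \eqref{max} and Lemma \ref{dimension}(1) hold for all cylinders.

\section{Measurable sets}

\subsection{The definition}

For $S\subset\Gr(\X)$, let $\nm S$ be the infimum of $\sup_i\nm{\mu(C_i)}$ over all countable covers of $S$ by cylinders $C_i$. Then $\nm{\bigcup S_i}=\sup\nm{S_i}$ for countable unions. For a cylinder $C$ we have $\nm C=\nm{\mu(C)}$, by compactness and \eqref{max}. In these terms the definition of \cite[\S5.1]{S} reads as follows.

\begin{defi}
A set $S$ is \emph{measurable} if for every $\varepsilon>0$ there is a cylinder $C$ with $\nm{S\triangle C}<\varepsilon$. It is \emph{strongly measurable} if $C$ can always be chosen inside $S$.
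\end{defi}

Measurable sets form a Boolean algebra. Since $\nm{\mu(C)-\mu(C')}\le\nm{C\triangle C'}$ for cylinders, $\mu$ extends to this algebra by continuity. The extension is additive and satisfies $\nm{\mu(S)}=\nm S$. So the measurable sets of measure zero are the sets with $\nm S=0$, which we call \emph{null}.

\subsection{The countable additivity}

\begin{lem}\label{sigma}
Let $S$ be the union of disjoint measurable sets $S_1,S_2,\dots$. Then $S$ is measurable if and only if $\nm{S_i}\to0$, and in that case $\mu(S)=\sum\mu(S_i)$.
\end{lem}

\begin{proof}
We have $\nm{S\setminus(S_1\cup\dots\cup S_m)}=\sup_{i>m}\nm{S_i}$. This gives sufficiency and the formula. Conversely, let $S$ be measurable. Choose cylinders $C$ and $C_i$ with $\nm{S\triangle C}<\varepsilon$ and $\nm{S_i\triangle C_i}<\varepsilon$. Then $C$ is covered by the $C_i$ together with cylinders of norm $<2\varepsilon$. By compactness, only $C_1,\dots,C_m$ are needed among the $C_i$, for some $m$. Hence $\nm{S\setminus(S_1\cup\dots\cup S_m)}\le2\varepsilon$.
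\end{proof}

\section{Measure of direct images}

Let $h\colon\Y\to\X$ be a morphism of formal $R$-schemes.

\subsection{The Jacobian}

Let $y\in\Y(R_E)$ be such that $y$ and $h(y)$ are regular. Then $dh\colon T_y\to T_{h(y)}$ is a map of free modules of rank $d$. Let $\jac_h(y)\in\mathbf N\cup\{\infty\}$ be the length of its cokernel, that is, the order of its determinant. By duality this is the order of the Jacobian defined in \cite[\S6.1]{S} with $d$-forms modulo torsion. The \emph{wild locus} is
\[
\Sigma_h=\Gr(\Y_\sing)\cup h^{-1}(\Gr(\X_\sing))\cup\{\jac_h=\infty\},
\]
and $h$ is \emph{tempered} on a set $B$ if $B\cap\Sigma_h$ is null.

Call a cylinder $B\subset\Gr(\Y)$ \emph{good of order $e$} if it is basic, $\jac_h$ has the constant finite value $e$ on it, and $h(B)$ lies in a basic cylinder $C$, the affine open of the chart of $B$ being mapped into that of $C$. In these charts $h$ is given by a tuple of restricted power series. A subcylinder of a good cylinder is good.

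\begin{lem}\label{good}
The complement of $\Sigma_h$ is a countable union of good cylinders.
\end{lem}

\begin{proof}
We may assume that $\X$ and $\Y$ are affine. The regular points with regular image are covered by countably many basic cylinders $B$, each mapped into a basic cylinder. It remains to see that the finite level sets of $\jac_h$ on such a $B$ are cylinders.

Let $f$ be the equations of the chart of $B$, and let $u$ be any $d$-tuple of series. Completing a basis of $T_y$ to a basis of the ambient module gives
\[
\det D(f,u)(y)=\gamma\cdot\det(du|_{T_y}),
\]
with $\gamma\neq0$ independent of $u$. Recall that $T_y$ and $T_{h(y)}$ are direct summands. So the least order of the left side is $\ord\gamma$ when $u$ runs through the $d$-tuples of coordinates, and it is $\ord\gamma+\jac_h(y)$ when $u$ runs through the $d$-tuples of components of $h$. The finite level sets of both minima are cylinders, and the first minimum is bounded on $B$.
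\end{proof}

\subsection{The image of a cylinder}

\begin{prop}\label{image}
Let $B$ be a good cylinder of order $e$, and suppose that $h$ is injective on $B(F)$ for every algebraically closed $F$. Then $A=h(B)$ is a cylinder and $\mu(A)=\LL^{-e}\mu(B)$.
\end{prop}

\begin{proof}
Let $C\supset A$ be as in the definition, let $c$ be a bound for both $B$ and $C$, and let $n>c+2e$. Then $n-e>c$ and $2(n-e)-c>n$. For $y\in B(E)$, Lemma \ref{linear}(1) and \eqref{taylor} therefore give the following.
\begin{itemize}
\item[$(*)$] Modulo $\pi^{n+1}$, the points of $B(E)$ congruent to $y$ modulo $\pi^{n-e}$ are the $y+v$ with $v\in\pi^{n-e}T_y$, and the image of $y+v$ is $h(y)+dh(v)$.
\end{itemize}
Moreover $dh$ is injective on $T_y$, and $dh(\pi^{n-e}T_y)\supset\pi^nT_{h(y)}$.

\smallskip
\emph{First step: if $y\in B(E)$, $x\in C(E)$ and $x\equiv h(y)\pmod{\pi^n}$, then $x=h(y')$ for some $y'\in B(E)$ with $y'\equiv y\pmod{\pi^{n-e}}$.}

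By Lemma \ref{linear}(1) for $C$, we have $x\equiv h(y)+w\pmod{\pi^{n+1}}$ with $w\in\pi^nT_{h(y)}$. Write $w=dh(v)$ with $v\in\pi^{n-e}T_y$. By $(*)$ there is $y_1\in B(E)$ with $y_1\equiv y\pmod{\pi^{n-e}}$ and $h(y_1)\equiv x\pmod{\pi^{n+1}}$. Repeat with $n+1,n+2,\dots$ and let $y'$ be the limit. It lies in $B(E)$ by \eqref{basic}.

It follows that $A=C\cap\tau_n^{-1}(h_n(\tau_nB))$, so $A$ is a basic cylinder. From now on we also take $n$ larger than a bound for $A$.

\smallskip
\emph{Second step: $B(E)\to A(E)$ is surjective for every $E$.}

A point $x\in A(E)$ has a preimage $y\in B(F)$ for some algebraically closed $F\supset E$. By injectivity $y$ is fixed by $\mathrm{Aut}(F/E)$, so its digits are purely inseparable over $E$. This settles the case of perfect $E$.

Otherwise $R=k[[\pi]]$. The digits of $y$ of weight $<n$ generate a finite purely inseparable extension $E'$ of $E$. By Lemma \ref{linear}(2) and the first step, $x$ has a preimage in $B(E')$, so $y\in B(E')$. Let an $E$-derivation $\partial$ of $E'$ act on $E'[[\pi]]$ coefficientwise. Differentiating $f(y)=0$ and $h(y)=x$ gives $\partial y\in T_y$ and $dh(\partial y)=0$. So $\partial y=0$, and hence $\partial=0$. A nontrivial finite purely inseparable extension has a nonzero derivation, so $E'=E$.

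\smallskip
\emph{Third step: the fibres of $(\tau_nB)(E)\to(\tau_nA)(E)$ are cosets of modules of length $e$.}

By Lemma \ref{linear}(2) and the second step, any point of $(\tau_nA)(E)$ is the reduction of some $h(y)$ with $y\in B(E)$. Its fibre consists of the reductions of the $y'\in B(E)$ with $h(y')\equiv h(y)\pmod{\pi^n}$. By the first step and injectivity, any such $y'$ is congruent to $y$ modulo $\pi^{n-e}$. By $(*)$ the fibre is thus the coset of $y$ under
\[
dh^{-1}(\pi^nT_{h(y)})\big/\pi^nT_y\ \simeq\ \pi^nT_{h(y)}\big/\pi^ndh(T_y),
\]
a module of length $e$.

Lemma \ref{digits} now gives $[\tau_nB]=\LL^e[\tau_nA]$ for all large $n$.
\end{proof}

\begin{cor}\label{scale}
Under the same hypotheses, a subset $S\subset B$ is measurable if and only if $h(S)$ is, and then $\mu(h(S))=\LL^{-e}\mu(S)$.
\end{cor}

\begin{proof}
The map $B\to A$ is bijective, since two points with the same image come from two $F$-points with the same image, for some $F$. The proposition applies to every subcylinder of $B$, and preimages of cylinders are cylinders. So $h$ matches the subcylinders of $B$ with those of $A$ and multiplies their measures by $\LL^{-e}$. Measurability and measure of subsets of $B$ and $A$ are determined by these data.
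\end{proof}

\subsection{The image of a null set}

\begin{lem}\label{null}
Suppose that $\dim(\Y_\sing)_K<d$. If $S\subset\Gr(\Y)$ is null, then so is $h(S)$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. We can cover $S$ by countably many cylinders $\tau_n^{-1}(W)$, of varying levels, with $2^{\dim W-nd}<\varepsilon$. For the points of $\Gr(\Y_\sing)$, this is Lemma \ref{dimension}(2). The other points of $S$ lie in countably many regular cylinders $C$ of norm $<\varepsilon$, and we take $W=\tau_nC$ with $n$ large. Now $h$ maps $\tau_n^{-1}(W)$ into $\tau_n^{-1}(h_n(W))$. As $\dim h_n(W)\le\dim W$, this cylinder has norm $<\varepsilon$ by Lemma \ref{dimension}(1).
\end{proof}

\section{Motivic integral and change of variables}

\subsection{The integral}

Let $A$ be measurable. A function $\alpha\colon A\to\mathbf Z\cup\{\infty\}$ is \emph{exponentially integrable} if $\alpha^{-1}(m)$ is measurable for all $m\in\mathbf Z$ and the series
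\[
\int_A\LL^{-\alpha}\,d\mu:=\sum_{m\in\mathbf Z}\mu(\alpha^{-1}(m))\,\LL^{-m}
\]
converges in $\widehat\M$. The values of $\alpha$ on a null set are irrelevant.

\subsection{The change of variables theorem}

\begin{thm}\label{main}
Let $h\colon\Y\to\X$ be a morphism of flat separated formal $R$-schemes, topologically of finite type, with generic fibres of pure dimension $d$. Suppose that $\dim(\Y_\sing)_K<d$, as is the case when $\Y$ or $\Y_K$ is smooth. Let $B\subset\Gr(\Y)$ be strongly measurable. Suppose that $h$ is tempered on $B$ and injective on $B(F)$ for every algebraically closed $F$.

Then $A=h(B)$ is strongly measurable. For every exponentially integrable $\alpha\colon A\to\mathbf Z\cup\{\infty\}$, the function $\beta=\alpha\circ h+\jac_h$ is exponentially integrable on $B$, and
\[
\int_A\LL^{-\alpha}\,d\mu=\int_B\LL^{-\alpha\circ h-\jac_h}\,d\mu\qquad\text{in }\widehat\M .
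\]
\end{thm}

\begin{proof}
Being strongly measurable, $B$ is the union of countably many cylinders and a null set. Intersect these cylinders with those of Lemma \ref{good}, and make the resulting cylinders disjoint. Since $B\cap\Sigma_h$ is null, we obtain
\[
B=S\sqcup\bigsqcup_iB_i,\qquad A=h(S)\sqcup\bigsqcup_iA_i,\qquad A_i=h(B_i),
\]
where $S$ is null and $B_i$ is good of some order $e_i$. The set $h(S)$ is null by Lemma \ref{null}, and $\nm{B_i}\to0$ by Lemma \ref{sigma}. By Proposition \ref{image}, the $A_i$ are cylinders with $\nm{A_i}\le\nm{B_i}$. So $A$ is strongly measurable.

For $m\in\mathbf Z$ put $a_{i,m}=\mu(A_i\cap\alpha^{-1}(m))\,\LL^{-m}$. Its norm is at most $2^{-m}\nm{\alpha^{-1}(m)}$, which tends to $0$ as $|m|\to\infty$. It is also at most $2^{-m}\nm{A_i}$, which tends to $0$ as $i\to\infty$ with $m$ fixed. So the family $(a_{i,m})$ is summable. Summing over $i$ first and using Lemma \ref{sigma}, we find that its sum is $\int_A\LL^{-\alpha}d\mu$.

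For $q\in\mathbf Z$, the map $h$ sends $B_i\cap\beta^{-1}(q)$ onto $A_i\cap\alpha^{-1}(q-e_i)$. By Corollary \ref{scale}, the former set is measurable, of measure $\LL^qa_{i,q-e_i}$. As $\nm{B_i}\to0$, Lemma \ref{sigma} shows that $\beta^{-1}(q)$ is measurable and that
\[
\mu(\beta^{-1}(q))\,\LL^{-q}=\sum_ia_{i,q-e_i}.
\]
The sum over $q$ is another grouping of the same summable family. It therefore converges, to the same value.
\end{proof}

\subsection{The hypotheses}

Two remarks compare Theorem \ref{main} with the literal statement of \cite{S}. They are not used in its proof.

\begin{rem}
We have read ``bijection'' on points with values in fields, following the convention of \cite[\S3.5]{S}. For $d=0$ this is necessary: if $k'/k$ is finite and nontrivial, then $\Spf R_{k'}\to\Spf R$ induces a bijection of underlying sets, but $[\Spec k']\ne1$. For $d\geq1$, the theorem holds even if $h$ is only assumed injective on the underlying set of $B$. It suffices to check that, on a good cylinder $B$, this assumption implies the hypothesis of Proposition \ref{image}. We use the notation and the first step of its proof, where injectivity played no role.

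Suppose that $y\neq y'$ in $B(F)$ have the same image $x$. Take $n>c+2e$ with $y\not\equiv y'\pmod{\pi^{n-e}}$. For $m\ge n$, each fibre of $(\tau_{m+1}C)(F)\to(\tau_mC)(F)$ has $d\geq1$ free digits. So there is $\tilde x\in C(F)$, congruent to $x$ modulo $\pi^n$, whose digits include all the digits of $y$ and $y'$ of weight $<n$. Let $E$ be the perfect closure of the field generated over $k$ by the digits of $\tilde x$. By Lemma \ref{linear}(2) and the first step, $\tilde x$ has two distinct preimages in $B(E)$. By assumption they have the same underlying point $b$. They are then two embeddings $\kappa(b)\to E$ that agree on $\kappa(h(b))$. But $E$ is purely inseparable over $\kappa(h(b))$, so they coincide, a contradiction.
\end{rem}

\begin{rem}\label{forced}
In mixed characteristic, nothing is lost by using the ring of \cite{NS}. Suppose that the formula holds in the completion of the unmodified ring. Apply it, with $\alpha=0$, to the endomorphism $(x,t)\mapsto(x,pt)$ of formal affine $(N+1)$-space and to $B=\tau_1^{-1}(V)$, where $V\subset\A_k^{N+1}$ is constructible. Multiplication by $p$ shifts the digits by $\ord p$ places and raises them to the $p$-th power. So the formula says that $V$ has the same class as its image under $(x,t)\mapsto(x,t^p)$. For $V=\{(x,t):x\in W,\ t^p=a(x)\}$, with $a$ a regular function on an affine variety $W$, it gives $[V]=[W]$. Every finite purely inseparable extension is a tower of extensions by $p$-th roots. By noetherian induction, $[V]=[W]$ in the completion for every universal homeomorphism $V\to W$.

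Thus the uncorrected statement can hold only if the two completed rings coincide, and it is then contained in Theorem \ref{main}. Before localization and completion, the two rings are known to differ if one assumes a weak form of resolution of singularities \cite{ASS}.
\end{rem}

\end{document}
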